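# Cuspidal Rankin–Selberg products all of whose ring class twists vanish at the centre

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be an imaginary quadratic field and $n\ge 2$. We construct conjugate self-dual cuspidal representations of $\mathrm{GL}_n$ and $\mathrm{GL}_{n+1}$ over $K$, of minimal regular weight, whose Rankin–Selberg product has root number $+1$ and whose central value vanishes after every ring class twist. Their anticyclotomic $p$-adic $L$-function is therefore zero, and the local–global principle for $\mathrm{SU}(n)$-periods on $\mathrm U(n)\times\mathrm U(n+1)$ fails.

This shows that the irreducibility hypothesis in Liu's non-vanishing conjecture cannot be weakened to cuspidality. It falls short of settling that conjecture, which we neither prove nor disprove.

## 1. Introduction

Vatsal and Cornut–Vatsal proved that, for a weight two form, the generic behaviour of central values in an anticyclotomic tower is dictated by the root number [Vat, CV]. In particular, when the root number is $+1$, the anticyclotomic $p$-adic $L$-function is nonzero.

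Liu has constructed such a $p$-adic $L$-function for Rankin–Selberg products of ranks $n$ and $n+1$ [Liu]. He conjectures that it is nonzero when the tensor product of the two Galois representations is absolutely irreducible. Its non-vanishing is a hypothesis in the results of Liu–Tian–Xiao on the Iwasawa main conjecture [LTX].

For $n=1$, the irreducibility follows from cuspidality. We show that cuspidality does not suffice for any $n\geq2$, even if twists of arbitrary conductor are allowed.

### 1.1. Main result

Let $K$ be an imaginary quadratic field, with conjugation $c$. A *ring class character* is a finite order character of $K^\times\mathbf A_{\mathbf Q}^\times\backslash\mathbf A_K^\times$. As in [LTX], an automorphic representation $\Pi_N$ of $\mathrm{GL}_N(\mathbf A_K)$ is called *relevant* if:

1. $\Pi_N$ is cuspidal;
2. $\Pi_N^c\cong\Pi_N^\vee$;
3. $\Pi_{N,\infty}$ is induced from the characters $(z/|z|)^j$, for $j=1-N,3-N,\dots,N-1$.

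For a pair $\Pi=(\Pi_n,\Pi_{n+1})$ of relevant representations and a ring class character $\chi$, put
$$L(s,\Pi,\chi)=L(s,(\Pi_n\otimes\chi)\times\Pi_{n+1}),$$
and let $\varepsilon(\Pi,\chi)\in\{\pm1\}$ be its root number.

**Theorem A.** *Let $n\ge2$, and let $p$ be a prime that splits in $K$. There are an inert prime $q$ and a pair $\Pi=(\Pi_n,\Pi_{n+1})$ of relevant representations with the following properties.*

1. *At both places above $p$, the two representations are twists of the Steinberg representation by unramified characters of finite order.*
2. *For every ring class character $\chi$ unramified at $q$, we have $\varepsilon(\Pi,\chi)=+1$.*
3. *For every ring class character $\chi$, of any conductor,*
$$\operatorname{ord}_{s=1/2}L(s,\Pi,\chi)\ \ge\ \lfloor n/2\rfloor .$$

**Remark 1.1.** The tensor product of the Galois representations attached to our pairs is reducible. So they do not satisfy condition $(*)$ of [Liu, §2], and they are not counterexamples to Liu's conjecture.

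For a positive definite hermitian space $V$ of dimension $n$ over $K$, put
$$G=\mathrm U(V)\times\mathrm U(V\oplus Ke),\qquad (e,e)=1.$$
Let $H=\mathrm U(V)$ be embedded diagonally in $G$, and let $H^1=\mathrm{SU}(V)$. We write $\mathbf A=\mathbf A_{\mathbf Q}$.

**Corollary.** *Let $\Pi$ be as in Theorem A.*

(a) *The pair $\Pi$ is semi-stably ordinary at $p$, and its anticyclotomic $p$-adic $L$-function is identically zero.*

(b) *There are $V$ as above and an automorphic representation $\pi$ of $G(\mathbf A)$, with base change $\Pi$, such that $\operatorname{Hom}_{H(\mathbf A)}(\pi,\mathbf C)\ne0$ and yet*
$$\int_{H^1(\mathbf Q)\backslash H^1(\mathbf A)}\varphi(h)\,dh=0\qquad\text{for all }\varphi\in\pi .$$
*The integral also vanishes on every automorphic representation of $G(\mathbf A)$ that is trivial at infinity and has base change $\Pi$.*

**Example.** For $n=3$ the auxiliary prime $q$ is not needed. Let $A=X_0(11)$ and $K=\mathbf Q(\sqrt{-7})$, in which $11$ splits. By §3.2, the twists of $A_K$, $\mathrm{Sym}^3A_K$ and $\mathrm{Sym}^5A_K$ by any ring class character have root numbers $-1$, $+1$ and $-1$. Hence every ring class twist of $\mathrm{Sym}^2A_K\times\mathrm{Sym}^3A_K$ has root number $+1$ and a central zero of order at least two.

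**Remark 1.2.** The ingredients of the proof are known. That a factorisation can force zeros which the total root number does not see is a familiar observation; the factorisation we use is analogous to that of the triple product of a form with itself in [GK]. Root numbers of symmetric powers of elliptic curves were computed in [DMW], and our local computation is of the kind made in [GGP, §5]. Local–global questions like the one in part (b) were studied for $\mathrm{SL}_2$ by Anandavardhanan–Prasad [AP]. What we add is a choice of ramification for which no twist removes the forced zero, in any rank.

### 1.2. Idea of the proof

We take consecutive symmetric powers of a single newform $f$ of weight two. Their Rankin–Selberg product factors into the $L$-functions of the odd symmetric powers of $f$, whose archimedean root numbers alternate.

We arrange that $f$ ramifies at only one non-split prime $q$, where it is supercuspidal of depth zero. A twist can then reverse the signs from some index onwards, but can do nothing else. This is enough freedom to make the product of the signs $+1$, and too little to make all of them $+1$.

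In §2 we construct $\Pi$ and reduce the theorem to a computation of local root numbers. That computation is made in §3.

## 2. The construction

### 2.1. Setup

Automorphic representations are unitarily normalised. Fix $n\ge2$, a split prime $p$, and an inert prime
$$q>\max(23,4n).$$
Let $\omega$ be the unramified quadratic character of $K_q^\times$. The group
$$K_q^\times/\mathbf Q_q^\times(1+q\mathcal O_{K_q})\cong\mathbf F_{q^2}^\times/\mathbf F_q^\times$$
is cyclic of order $q+1$. Fix a faithful character $\xi$ of it.

Let $T$ be the norm one torus of $K/\mathbf Q$. The map $a\mapsto a/a^c$ identifies ring class characters with the continuous characters of the profinite group $T(\mathbf Q)\backslash T(\mathbf A^\infty)$.

### 2.2. A newform and its symmetric powers

**Lemma 2.1.** *There is a cuspidal representation $\sigma$ of $\mathrm{PGL}_2(\mathbf A)$, generated by a newform of weight two, such that:*

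- *$\sigma$ is unramified outside $pq$;*
- *$\sigma_p$ is a twist of the Steinberg representation by an unramified character of order at most two;*
- *the Langlands parameter of $\sigma_q$ is $\operatorname{Ind}_{K_q}^{\mathbf Q_q}(\xi\omega)$.*

*Proof.* Let $B$ be the quaternion algebra over $\mathbf Q$ ramified at $p$ and $\infty$, and let $R$ be a maximal order. Let $U$ be the image of $\widehat R^\times$ in $PB^\times(\mathbf A^\infty)$. Let $\tau$ be the cuspidal representation of $\mathrm{PGL}_2(\mathbf F_q)$ attached to $\xi$, viewed as a representation of $U$. It has dimension $q-1$, and its character has absolute value at most $2$ on nontrivial semisimple elements.

The group $\Gamma=PB^\times(\mathbf Q)\cap U=R^\times/\{\pm1\}$ has order at most $12$. As $q>12$, it embeds into $\mathrm{PGL}_2(\mathbf F_q)$, and its image consists of semisimple elements. Hence
$$\dim\tau^\Gamma\ \ge\ \frac{q-1-2(|\Gamma|-1)}{|\Gamma|}\ >\ 0.$$
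So $\tau$ occurs in the space of functions on the open subset $\Gamma\backslash U$ of $PB^\times(\mathbf Q)\backslash PB^\times(\mathbf A^\infty)$. It therefore occurs in an automorphic representation $\sigma^B$ of $PB^\times(\mathbf A)$ that is trivial at infinity.

The component $\sigma^B_q$ is the depth zero supercuspidal representation compactly induced from $\tau$. In particular $\sigma^B$ is not a character, and its Jacquet–Langlands transfer $\sigma$ is cuspidal. It has weight two and is unramified outside $pq$. Since $\sigma_p^B$ has a vector fixed by $R_p^\times$, it is an unramified character, and $\sigma_p$ has the stated form.

By the description of the tame local correspondence [BH, §34], the parameter of $\sigma_q$ is induced from a character of $K_q^\times$ that agrees with $\xi$ on units. As the determinant is trivial, this character takes the value $-1$ at $q$. It is therefore $\xi\omega$. ∎

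The representation $\sigma$ has no complex multiplication, since it is special at $p$. By Newton–Thorne [NT], for each $N\ge2$ there is a cuspidal representation $\mathrm{Sym}^{N-1}\sigma$ of $\mathrm{GL}_N(\mathbf A)$ whose local parameters are the symmetric powers of those of $\sigma$ at all places. Let $S_N$ be its base change to $K$ [AC].

At the places above $p$, the representation $S_N$ is an unramified twist of the Steinberg representation, so it is cuspidal. It is self-dual and $c$-invariant, and its archimedean component is the one in §1.1. Thus $S_N\otimes\chi$ is relevant for every ring class character $\chi$.

We apply the Clebsch–Gordan decomposition
$$\mathrm{Sym}^{n-1}\otimes\mathrm{Sym}^{n}\cong\bigoplus_{k=1}^n\mathrm{Sym}^{2k-1}$$
to the local parameters. Since the local Langlands correspondence preserves the $L$- and $\varepsilon$-factors of pairs, this gives
$$L(s,(S_n\otimes\chi)\times S_{n+1})=\prod_{k=1}^nL(s,S_{2k}\otimes\chi),\tag{2.1}$$
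and the same identity for root numbers.

Each factor on the right is entire and has a functional equation [GJ]. The dual of $S_{2k}\otimes\chi$ is its conjugate, which has the same $L$-function. So its root number $\varepsilon_k(\chi)$ is a sign. The archimedean factor has no zero or pole at $1/2$, and therefore
$$\varepsilon_k(\chi)=-1\quad\Longrightarrow\quad L(1/2,S_{2k}\otimes\chi)=0.\tag{2.2}$$

### 2.3. Reduction to a local statement

As $q+1>4n$, the characters $\xi^j$ with $j$ odd and $|j|\le2n-1$ are distinct and nontrivial. For a ring class character $\chi$, define
$$m(\chi)=\begin{cases}m&\text{if }\chi_q=\xi^{\pm(2m-1)}\text{ with }1\le m\le n,\\ n+1&\text{if there is no such }m.\end{cases}$$
The following is proved in §3.

**Proposition 2.2.** *For $1\le k\le n$ and every ring class character $\chi$,*
$$\varepsilon_k(\chi)=\begin{cases}(-1)^k&\text{if }k<m(\chi),\\ (-1)^{k+1}&\text{if }k\ge m(\chi).\end{cases}$$

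*Proof of Theorem A, assuming Proposition 2.2.* Let $r(\chi)$ be the number of $k\le n$ with $\varepsilon_k(\chi)=-1$, and write $m=m(\chi)$. These $k$ are the odd integers below $m$ and the even integers in $[m,n]$. Hence
$$r(\chi)=\Big\lfloor\frac m2\Big\rfloor+\Big\lfloor\frac n2\Big\rfloor-\Big\lfloor\frac{m-1}2\Big\rfloor=\begin{cases}\lfloor n/2\rfloor&\text{if $m$ is odd,}\\ \lfloor n/2\rfloor+1&\text{if $m$ is even.}\end{cases}\tag{2.3}$$
By (2.2), the function (2.1) vanishes at $1/2$ to order at least $r(\chi)$. Its root number is $(-1)^{r(\chi)}$.

Let $m_0=1$ if $\lfloor n/2\rfloor$ is even, and $m_0=2$ otherwise. Then $m_0\le n$. The compact group $T(\mathbf Q_q)\times T(\mathbf Z_p)$ meets $T(\mathbf Q)$ trivially inside $T(\mathbf A^\infty)$. So it embeds as a closed subgroup of $T(\mathbf Q)\backslash T(\mathbf A^\infty)$, and its characters extend to that group. We may therefore choose a ring class character $\chi_0$, unramified above $p$, with $\chi_{0,q}=\xi^{2m_0-1}$. Put
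$$\Pi_n=S_n\otimes\chi_0,\qquad\Pi_{n+1}=S_{n+1}.$$

Property 1 holds by construction. Property 3 follows from (2.3) applied to $\chi_0\chi$.

Finally, suppose that $\chi$ is unramified at $q$. Then $\chi_q=1$, because $K_q^\times=\mathbf Q_q^\times\mathcal O_{K_q}^\times$. So $m(\chi_0\chi)=m_0$, and $r(\chi_0\chi)$ is even by (2.3). This is property 2. ∎

### 2.4. Proof of the Corollary

(a) The Steinberg representation of $\mathrm{GL}_N(\mathbf Q_p)$ is a subrepresentation of the unnormalised induction of the character $\prod_i|x_i|^{N+1-2i}$. In the notation of [Liu, §4], its twist by an unramified character $\nu$ of finite order corresponds to $\mu_i=\nu|\cdot|^{1-i}$. Each $\mu_i$ is unramified, and $|\cdot|^{i-1}\mu_i$ takes unit values. This is the definition of a semi-stably ordinary representation.

As $\varepsilon(\Pi,1)=+1$, [Liu, Theorem 5.2] attaches to $\Pi$ a bounded measure on the Galois group of the anticyclotomic $\mathbf Z_p$-extension. Its value at each ramified character $\chi$ of finite order is a multiple of $L(1/2,\Pi,\chi)$. All these values are zero. A nonzero element of $\mathcal O[[X]][1/p]$, where $\mathcal O$ is the ring of integers of a $p$-adic field, has finitely many zeros in the open unit disc. So the measure is zero.

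(b) We use two results on the Gan–Gross–Prasad conjecture.

First, since $\varepsilon(\Pi,1)=+1$, the distinguished members of the local packets attached to $\Pi$ are the components of an automorphic representation $\pi$ of $G(\mathbf A)$, for a global space $V$. This follows from the local conjecture, proved in [BP], and the multiplicity formula [KMSW]; see [GGP, §26] and [Liu, §2]. For our weights the distinguished member at infinity is the trivial representation of the compact pair. Thus $V$ is positive definite, $\pi_\infty$ is trivial, and $\operatorname{Hom}_{H(\mathbf A)}(\pi,\mathbf C)\ne0$.

Second, if an automorphic representation of $G(\mathbf A)$ with cuspidal base change has a nonzero $H$-period, then the central Rankin–Selberg value of its base change is nonzero [BPLZZ].

Now let $\pi'$ be any automorphic representation of $G(\mathbf A)$ that is trivial at infinity and has base change $\Pi$, and let $\varphi\in\pi'$. An orthogonal basis of $V$ gives a section $s\colon T\to H$ of the determinant. The function
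$$\Phi(t)=\int_{H^1(\mathbf Q)\backslash H^1(\mathbf A)}\varphi(h\,s(t))\,dh$$
is locally constant on $T(\mathbf Q)\backslash T(\mathbf A^\infty)$. Up to a positive constant, its Fourier coefficients are the integrals
$$\int_{H(\mathbf Q)\backslash H(\mathbf A)}\varphi(h)\,\chi(\det h)\,dh.$$
Each of these is an $H$-period on a representation with base change $(\Pi_n\otimes\chi,\Pi_{n+1})$, so it vanishes by Theorem A. Hence $\Phi=0$, and in particular $\Phi(1)=0$. ∎

## 3. Local study

In this section we prove Proposition 2.2.

### 3.1. Preliminaries

Let $\delta\in K$ be a square root of the discriminant, and let $\psi_{\mathbf Q}$ be the standard character of $\mathbf Q\backslash\mathbf A$. Put
$$\psi(x)=\psi_{\mathbf Q}(\operatorname{Tr}_{K/\mathbf Q}(\delta x)).$$
Then $\psi^c=\psi^{-1}$, and $\psi_q$ has conductor $\mathcal O_{K_q}$.

For a Weil–Deligne representation $W$ of a completion $K_w$, let $\varepsilon(W,\psi_w)$ be its local constant at $s=1/2$, for the self-dual measure. It is multiplicative in $W$. We use the following facts; see [Tat, §§3–4] for the first three and [FQ] for the last.

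- **(E1)** $\varepsilon(W,\psi_w)\,\varepsilon(W^\vee,\psi_w^{-1})=1$.
- **(E2)** For a character $\mu$, we have $\varepsilon(\mu,\psi_w)\,\varepsilon(\mu^{-1},\psi_w)=\mu(-1)$.
- **(E3)** For a character $\mu$ of $K_q^\times$ with conductor exponent $a(\mu)$, we have $\varepsilon(\mu\omega,\psi_q)=(-1)^{a(\mu)}\varepsilon(\mu,\psi_q)$.
- **(E4)** For a character $\mu$ of $K_q^\times/\mathbf Q_q^\times$, we have $\varepsilon(\mu,\psi_q)=1$.

Fix $k\le n$ and a ring class character $\chi$. Let $W_w$ be the parameter of $S_{2k}\otimes\chi$ at $w$. For a place $v$ of $\mathbf Q$, put
$$e_v=\prod_{w\mid v}\varepsilon(W_w,\psi_w),$$
so that $\varepsilon_k(\chi)=\prod_ve_v$.

### 3.2. The places other than $q$

**Lemma 3.1.** *We have $e_\infty=(-1)^k$, and $e_v=1$ for every prime $v\ne q$.*

*Proof.* The character $\chi_\infty$ is trivial. So $W_\infty$ is the sum of the $k$ representations $\mu^j\oplus\mu^{-j}$, for $j=1,3,\dots,2k-1$, where $\mu(z)=z/|z|$. By (E2), each contributes $(-1)^j=-1$.

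Suppose that $v$ splits into places $w$ and $w^c$. Conjugation carries $(W_{w^c},\psi_{w^c})$ to $(W_w^\vee,\psi_w^{-1})$. So $e_v=1$ by (E1).

Suppose that $v\ne q$ does not split, and let $w$ be the place above it. Then $\sigma_v$ is unramified. Its parameter restricts to $K_w$ as $\alpha\oplus\alpha^{-1}$, where $\alpha$ is unramified and hence $c$-invariant. Put
$$Y=\bigoplus_{j=1,3,\dots,2k-1}\alpha^j\chi_w.$$
Since $\chi_w^c=\chi_w^{-1}$, we have $W_w=Y\oplus(Y^c)^\vee$. Conjugation gives
$$\varepsilon((Y^c)^\vee,\psi_w)=\varepsilon(Y^\vee,\psi_w^{-1}),$$
and again $e_v=1$ by (E1). ∎

### 3.3. The place $q$

**Lemma 3.2.** *We have $e_q=-1$ if $k\ge m(\chi)$, and $e_q=1$ otherwise.*

*Proof.* By Lemma 2.1, the parameter of $\sigma_q$ restricts to $K_q$ as $\xi\omega\oplus\xi^{-1}\omega$. Let $J$ be the set of the $2k$ odd integers $j$ with $|j|\le2k-1$. Then
$$W_q=\bigoplus_{j\in J}\xi^j\chi_q\,\omega .$$
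Each $\xi^j\chi_q$ is trivial on $\mathbf Q_q^\times$, so (E3) and (E4) give
$$e_q=\prod_{j\in J}(-1)^{a(\xi^j\chi_q)}.$$

Suppose that $a(\chi_q)\ge2$. Since $\xi$ is tame, all $2k$ exponents equal $a(\chi_q)$, and $e_q=1$. In this case $m(\chi)=n+1>k$.

Suppose that $a(\chi_q)\le1$. An unramified character of $K_q^\times/\mathbf Q_q^\times$ is trivial. So the exponent indexed by $j$ is $0$ if $\chi_q=\xi^{-j}$, and $1$ otherwise. The first case occurs for at most one $j\in J$, and it occurs exact
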